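# The ratios of the sines of the nine CP phases determine all elements of CKM and PMNS

Claude

*Autonomous unpublished manuscript*

## Abstract

A three-generation mixing matrix has nine Euler parametrizations, each with its own CP phase. Ke and Li proposed that five equalities among the sines of these phases fix the matrix up to the Jarlskog invariant. We prove an exact determination theorem that needs no extra constant. For a CP-violating unitary matrix, the ratios of the nine sines determine all moduli and the size of the Jarlskog invariant, apart from a twofold ambiguity which we classify completely. The ambiguity is absent for the measured quark and lepton mixing angles, whatever the CP phase. We also give a necessary and sufficient set of five relations among the nine phases, and show that four phases determine the matrix exactly when they form a $2\times2$ block. Finally we find all solutions of the Ke–Li equalities with nonzero entries. They form a surface and a curve, both with $\theta_{12}=\theta_{23}$. The approximate validity of the equalities for quarks and leptons follows from bounds that hold for every CP phase.

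## I. INTRODUCTION

Quark mixing began with Cabibbo's single angle and became the CKM matrix when Kobayashi and Maskawa added a third generation [1]. The PMNS matrix plays the same role for leptons [2]. Either matrix can be written with three angles and one phase in nine ways [3], and the nine phases take quite different values [4].

Ke and Li [5] noticed five approximate equalities among the sines of these phases. They conjectured that a hidden symmetry imposes the equalities and fixes the matrix up to the Jarlskog invariant $J$ [6]. The equalities were also used to estimate the leptonic phase [5,7]. Ke, Zhao and Li [8] found several one-parameter families of exact solutions. They showed that the equalities become exact as $\theta_{23},\theta_{13}\to0$, and pointed out that this limit does not explain the lepton case.

More recently, Yang [9] gave rephasing-invariant formulae for the nine phases and found that their row and column sums coincide. He then expressed the phases linearly through the arguments of six cubic invariants [10], studied earlier by Kuo and Lee [11] and by Luo and Xing [12]. The common sum is not a fixed number, so these rules impose four constraints on nine phases, whereas five are needed.

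The corresponding reconstruction problem for the angles of the unitarity triangles is solved. Four suitable angles determine the matrix [13], and the squared moduli are proportional to products of the sines of the angles [14]. The sines of the Euler phases are not monomials in the moduli, and their inversion is a different problem.

Our main result, Result 3, solves that problem. It rests on a complete description of the allowed phases (Result 1), which also tells us which four phases suffice (Result 2). Result 4 completes the list of Ref. [8], and Result 5 accounts for the observed equalities in both sectors.

Section II contains the results and their derivations. Section III checks them on an exact example and on published values. Section IV summarizes.

## II. RELATIONS AMONG THE PHASES AND ELEMENTS OF THE CKM AND PMNS MATRICES

### A. The mixing matrix and its nine phases

Let $V$ be a $3\times3$ unitary matrix and put $p_{ij}=|V_{ij}|^2$. We identify matrices related by rephasing, so Majorana phases play no role. In the standard parametrization,

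$$
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix},
\tag{1}
$$

and $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. The moduli and $J$ determine $V$. Except in Sec. II E we assume $J>0$, so no entry vanishes. The case $J<0$ follows by complex conjugation.

With indices taken modulo 3, the nine phases are [9]

$$
\delta_{ij}=\arg\frac{V_{i,j+1}V_{i,j+2}V_{i+1,j}V_{i+2,j}}{V_{ij}\det V}.
\tag{2}
$$

Equation (1) gives $\delta_{13}=\delta$. Cyclic permutations of rows and columns preserve $J$ and $\det V$, and can move any entry to position $(1,3)$. Hence $0<\delta_{ij}<\pi$ and

$$
\sin\delta_{ij}=\frac{J}{K_{ij}},\qquad
K_{ij}=\frac{|V_{ij}V_{i,j+1}V_{i,j+2}V_{i+1,j}V_{i+2,j}|}{1-p_{ij}}.
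\tag{3}
$$

The schemes $\mathrm P_a,\dots,\mathrm P_i$ of Ref. [5] correspond, in order, to $ij=13,33,11,12,23,31,22,32,21$. Conventions can differ by $\delta_{ij}\to\pi-\delta_{ij}$, which leaves the sines unchanged.

We also label the position $(i,j)$ by $[ab]$, where $a=j-i$ and $b=i+j$ modulo 3:

$$
\begin{pmatrix}[02]&[10]&[21]\\ [20]&[01]&[12]\\ [11]&[22]&[00]\end{pmatrix}.
$$

Fixed $a$ selects an even permutation and fixed $b$ an odd one. The cubic invariants of Refs. [10–12] are

$$
E_a=\frac{\prod_bV_{[ab]}}{\det V},\qquad O_b=-\frac{\prod_aV_{[ab]}}{\det V}.
$$

The cofactor of $V_{ij}$ equals $V_{ij}^*\det V$, so $p_{[ab]}=E_a+O_b$. All these sums are real, and Eq. (1) gives $\operatorname{Im}E_0=-J$. We can therefore write

$$
E_a=J(\cot u_a-i),\qquad O_b=J(\cot w_b+i),\qquad 0<u_a,w_b<\pi .
$$

Each row of $p$ contains every $a$ and every $b$ once and sums to 1. Thus

$$
p_{[ab]}=J(\cot u_a+\cot w_b),\qquad \frac1J=\sum_a\cot u_a+\sum_b\cot w_b .
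\tag{4}
$$

Positivity of $p_{[ab]}$ means $u_a+w_b<\pi$, so the six angles sum to less than $3\pi$. The argument and modulus of the identity $\prod E_a=-\prod O_b$ then give

$$
\sum_au_a+\sum_bw_b=\pi,
\tag{5}
$$

$$
\sin u_0\sin u_1\sin u_2=\sin w_0\sin w_1\sin w_2 .
\tag{6}
$$

The quantity inside Eq. (2) equals $-E_{a+1}E_{a+2}/O_b$. Therefore

$$
\delta_{[ab]}=\pi-u_{a+1}-u_{a+2}-w_b=u_a-w_b+\Omega,\qquad \Omega=w_0+w_1+w_2 .
\tag{7}
$$

Equations (5) and (7) are Yang's [10]. Equations (4) and (6) are angular forms of the Kuo–Lee identities [11].

### B. The complete set of relations

**Result 1.** *A real array $(\delta_{ij})$ is the array of phases of a unitary matrix with $J>0$ if and only if the following three conditions hold.*

*(i) All row and column sums have a common value, which we write as $\pi+\Omega$.*

*(ii) The six numbers*

$$
u_a=\frac13\Big(\sum_b\delta_{[ab]}-2\Omega\Big),\qquad
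w_b=\frac13\Big(\pi+2\Omega-\sum_a\delta_{[ab]}\Big)
\tag{8}
$$

*are positive.*

*(iii) These numbers satisfy Eq. (6).*

*The matrix is then unique and is given by Eq. (4).*

*Proof.* Summing Eq. (7) gives (i) and Eq. (8). Necessity and uniqueness then follow from Sec. II A.

Conversely, assume (i)–(iii). The row, the column and the two permutations through a position cover that position four times and every other position once. By (i),

$$
\sum_{b'}\delta_{[ab']}+\sum_{a'}\delta_{[a'b]}=\pi+\Omega+3\delta_{[ab]} .
$$

It follows that the angles (8) obey Eqs. (5) and (7).

Define $J$ and $p_{[ab]}$ by Eq. (4). They are positive because $u_a+w_b<\pi$. Put $X_a=J\cot u_a$, $Y_b=J\cot w_b$, $E_a=X_a-iJ$ and $O_b=Y_b+iJ$. Equations (5) and (6) say that $\prod E_a=-\prod O_b$.

The polynomial $\prod_b(z+Y_b)-\prod_a(z-X_a)$ is real and quadratic. Its leading coefficient is $\sum X_a+\sum Y_b=1$, and it vanishes at $z=iJ$. It therefore equals $z^2+J^2$. Setting $z=X_a$ and $z=-Y_b$ gives

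$$
\prod_bp_{[ab]}=|E_a|^2,\qquad \prod_ap_{[ab]}=|O_b|^2 .
$$

Choose phases $\phi_{[ab]}$ with $\sum_b\phi_{[ab]}=-u_a$ and $\sum_a\phi_{[ab]}=w_b-\pi$ modulo $2\pi$. This is possible because the two prescribed totals differ by $2\pi$.

Let $M_{[ab]}=\sqrt{p_{[ab]}}\,e^{i\phi_{[ab]}}$. The six terms of $\det M$ are the $E_a$ and $O_b$, so $\det M=1$. The product of $M_{[ab]}$ with its cofactor is $E_a+O_b=|M_{[ab]}|^2$. Each cofactor is thus the conjugate of its entry, and $M$ is unitary. Its six angles are $u_a,w_b$, so Eq. (7) shows that it has the prescribed phases. ∎

The phases thus obey exactly five relations: Yang's four linear ones and the nonlinear relation (6). The latter is the trigonometric Ceva condition for three concurrent lines through the vertices of a triangle.

### C. Determination of the matrix by four phases

**Result 2.** *Four of the nine phases determine every matrix with $J>0$ if and only if they fill a $2\times2$ submatrix of $(\delta_{ij})$. Thus exactly 9 of the 126 choices work.*

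*Proof.* By cyclic permutations it suffices to treat the upper left block. Put $\sigma=u_1+u_2$ and $\tau=w_1+w_2$. Equation (7) gives

$$
u_1=\delta_{12}-\tau,\quad u_2=\delta_{21}-\tau,\quad
w_1=\pi-\sigma-\delta_{22},\quad w_2=\pi-\sigma-\delta_{11},
\tag{9}
$$

$$
\sigma+2\tau=\delta_{12}+\delta_{21},\qquad 2\sigma+\tau=2\pi-\delta_{11}-\delta_{22}.
$$

These equations fix the four angles. Write $\Phi=\pi-\sigma-\tau=u_0+w_0$. Equation (6) then has the unique solution

$$
\cot u_0=\cot\Phi+\frac{\sin u_1\sin u_2}{\sin\Phi\,\sin w_1\sin w_2},\qquad 0<u_0<\Phi .
\tag{10}
$$

By Result 1, any positive $u_1,u_2,w_1,w_2$ with sum less than $\pi$ occur. The set $\mathcal M$ of matrices with $J>0$ is therefore an open four-dimensional simplex in these coordinates.

For the converse, regard $[ab]$ as an edge joining the vertices $a$ and $b$ of a complete bipartite graph. If the four chosen edges form a cycle, the alternating sum of their phases vanishes by Eq. (7). The four phases then map $\mathcal M$ continuously into a three-dimensional space, so the map is not injective.

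Otherwise the edges form a forest with two components, of sizes $3+3$, $1+5$ or $2+4$. In the first case they consist of the four other positions sharing $a$ or $b$ with some position $[ab]$. These form the block complementary to $[ab]$.

In the remaining cases there is an isolated vertex $a$, an isolated vertex $b$, or an isolated edge $[ab]$. In the hyperplane (5), the four phases are then constant exactly along the respective directions

$$
v=(\dot u;\dot w)=(1,-2,-2;\,1,1,1),\quad(1,1,1;\,1,-2,-2),\quad(2,-1,-1;\,2,-1,-1),
$$

where the distinguished index is listed first.

In this hyperplane, $\mathcal M$ is the zero set of $f=\sum\ln\sin u_a-\sum\ln\sin w_b$. It is a regular level set, since the derivative of $f$ along $(1,1,1;-1,-1,-1)$ is $1/J$. The Jacobian of the four phases on $\mathcal M$ is therefore a continuous nonvanishing multiple of $\partial_vf$.

Let $P_a=\sum_bp_{[ab]}$ and $Q_b=\sum_ap_{[ab]}$. By Eq. (4), $J\partial_vf$ equals $P_a-2$, $2-Q_b$ and $P_a-Q_b$ in the three cases. The pair $(P_a,Q_b)$ tends to $(3,1)$ near the even permutation matrix $a$, and to $(1,3)$ near the odd permutation matrix $b$. So the Jacobian takes both signs. An injective continuous map from a simplex to $\mathbb R^4$ cannot preserve orientation at one point and reverse it at another. ∎

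### D. Determination of the matrix by the ratios of the sines

Call $V$ *cyclic* if all $u_a$ are equal or all $w_b$ are equal. By Eq. (4), this means that the three rows of $|V|$ are the three cyclic shifts of one triple $(x_0,x_1,x_2)$.

**Result 3.** *Let $V$ and $V'$ have positive Jarlskog invariants, and suppose that $\sin\delta'_{ij}=c\,\sin\delta_{ij}$ for all $i,j$ and some constant $c$. Then $V'=V$, except in the following two cases, each of which has exactly one further solution.*

*(a) $V$ is not cyclic, all six angles are less than $\pi/3$, and*

$$
\prod_a\sin\Big(\frac\pi3-u_a\Big)=\prod_b\sin\Big(\frac\pi3-w_b\Big).
$$

*The further solution has $\delta'_{ij}=\pi-\delta_{ij}$.*

*(b) $V$ is cyclic, and $x_0,x_1,x_2$ are the sides of a nondegenerate, non-equilateral triangle. The further solution has $|V'_{ij}|\propto1/|V_{ij}|$.*

*Proof.* Let $S_{ab}=\sin\delta_{[ab]}=\sin\big((u_a+\Omega)-w_b\big)$. By the addition formula, $S$ has rank at most two, and its minors are

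$$
S_{ab}S_{a'b'}-S_{ab'}S_{a'b}=\sin(u_a-u_{a'})\sin(w_b-w_{b'}).
$$

So $S$ has rank one exactly when $V$ is cyclic. In rank two, two rows of $S$ are proportional exactly when their $u$'s agree, and likewise for columns and $w$'s. These properties are shared by $V$ and $V'$.

We first show that in rank two either $\delta'_{ij}=\delta_{ij}$ for all $i,j$, or $\delta'_{ij}=\pi-\delta_{ij}$ for all $i,j$.

*Step 1: the $u_a$ are pairwise distinct, or the $w_b$ are.* We treat the first case. The second is the same with columns in place of rows.

Put $d_a=u_{a+1}-u_a\in(-\pi,\pi)$. The left null vector $n$ of $S$ is unique up to scale and does not depend on $c$. It gives the linear relation $\sum n_a\mathbf e_a=0$ among the plane unit vectors $\mathbf e_a$ at angles $u_a+\Omega$. Hence

$$
\sin d_a\propto n_{a+2}\neq0,\qquad
\cos d_a=\frac{n_{a+2}^2-n_a^2-n_{a+1}^2}{2n_an_{a+1}} .
\tag{11}
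$$

This fixes the three $d_a$ up to one common sign. Since $\delta_{[a+1,b]}=\delta_{[ab]}+d_a$,

$$
\cot\delta_{[ab]}=\frac{S_{a+1,b}/S_{ab}-\cos d_a}{\sin d_a}.
\tag{12}
$$

All nine cotangents are fixed up to that common sign, as claimed.

*Step 2: the $u_a$ take exactly two values, and so do the $w_b$.* After cyclic permutations, $u_1=u_2$ and $w_0=w_1$. Both $V$ and $V'$ then have the form

$$
p=\begin{pmatrix}A&B&B\\B&C&D\\B&D&C\end{pmatrix},
\tag{13}
$$

with $B\ne C$ and $B\neq D$. Moreover $\delta_{12}=\delta_{13}=\delta_{21}=\delta_{31}$, $\delta_{22}=\delta_{33}$ and $\delta_{23}=\delta_{32}$.

Put $\rho=C/(C+D)$, $\bar\rho=1-\rho$, $k=\rho\bar\rho$ and $\zeta=B/(C+D)$. The pair $(\rho,\zeta)$ fixes $p$, and $A=(1-\zeta)(C+D)$. Equation (3) gives

$$
\frac{K_{12}}{K_{11}}=2\sqrt k,\qquad
\frac{K_{22}}{K_{23}}=\sqrt{\frac{\bar\rho}{\rho}}\;\frac{\zeta+\rho}{\zeta+\bar\rho},\qquad
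\frac{\sqrt k\,K_{12}^2}{K_{22}K_{23}}=k+(1-k)\zeta-\zeta^3 .
\tag{14}
$$

The first ratio forces $\rho'=\rho$ or $\rho'=\bar\rho$.

Let $\tilde V$ be the complex conjugate of $V$ with rows 2 and 3 exchanged. It has the same $J$. By Eq. (2), its phases are the $\pi-\delta_{ij}$ with rows 2 and 3 exchanged. There are three possibilities.

- **$\rho'=\rho\neq\frac12$.** The second ratio is strictly monotonic in $\zeta$, so $V'=V$.

- **$\rho'=\bar\rho\neq\frac12$.** The second ratio gives $\zeta\zeta'=k$. The third then gives $\zeta'=\zeta$ or $\zeta+\zeta'=1$. The latter implies $\zeta\in\{\rho,\bar\rho\}$, that is $B\in\{C,D\}$, which is excluded. So $V'=\tilde V$, and the second ratio gives $\sin\delta_{22}=\sin\delta_{23}$. By Eq. (7), $\delta_{22}+\delta_{23}-\pi=w_0-u_1$. If this vanished, Eq. (6) would give $u_0=w_2$ and hence $C=D$. Therefore $\delta_{22}=\delta_{23}$, and $\delta'_{ij}=\pi-\delta_{ij}$ throughout.

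- **$\rho'=\rho=\frac12$.** Now $\tilde V=V$. The phases in the first row and column equal $\pi/2$, and $\delta_{23}=\pi-\delta_{22}$. The same holds for $V'$. Hence $c=1$, and $\delta'_{22}$ equals $\delta_{22}$ or $\pi-\delta_{22}$. The claim follows.

*Step 3: existence in rank two.* The array $\pi-\delta_{ij}$ satisfies condition (i) of Result 1. By Eq. (8), its angles are $\pi/3-u_a$ and $\pi/3-w_b$. Result 1 shows that it belongs to a unitary matrix exactly under the conditions in (a). It differs from $\delta_{ij}$ unless all six angles equal $\pi/6$, which is a cyclic case.

*Step 4: rank one.* Suppose $|V_{[ab]}|=x_a$. The case $|V_{[ab]}|=x_b$ is identical. Equation (3) gives

$$
\sin\delta_{[ab]}=\frac{2J\cosh\ell_a}{x_0x_1x_2},\qquad
\ell_a=\ln\frac{x_{a+1}}{x_{a+2}},\qquad \sum_a\ell_a=0 .
$$

If $V'$ is cyclic of the other type, then $S$ is constant. All $\ell_a$ and $\ell'_a$ then vanish, and $V'=V$.

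Otherwise $\cosh\ell'_a=\gamma\cosh\ell_a$ for some $\gamma$. Relabel so that $|\ell_0|$ is the largest of the three, which is then also true of $|\ell'_0|$. Then $|\ell_0|=|\ell_1|+|\ell_2|$, and

$$
\frac{\cosh\ell_0}{\cosh\ell_1}=\cosh\ell_2+\tanh|\ell_1|\,\sinh|\ell_2| .
$$

The left side is the same for $V$ and $V'$. The right side would be strictly larger for $V'$ if $\gamma>1$, and strictly smaller if $\gamma<1$. So $\gamma=1$, and the zero sums imply $\ell'=\pm\ell$. Thus $x'_a=x_a$ or $x'_a\propto1/x_a$.

A doubly stochastic matrix $p$ comes from a CP-violating unitary matrix exactly when the three numbers $\sqrt{p_{1j}p_{2j}}$ form a nondegenerate triangle [15]. For a cyclic matrix these numbers are proportional to the $1/x_a$. For the reciprocal matrix they are proportional to the $x_a$. This proves (b). ∎

Both exceptions occur. For (a), take $u=w=(20^\circ,20^\circ,50^\circ)$, whose partner has $u'=w'=(40^\circ,40^\circ,10^\circ)$. For (b), take any nearly equal but unequal $x_a$.

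The proof also yields an exact relation among the sines alone. In the original labels, $\det S=0$ reads

$$
\sum_i\prod_j\sin\delta_{ij}=\sum_j\prod_i\sin\delta_{ij}.
\tag{15}
$$

The exceptions can be ruled out from the mixing angles alone. Write $t_{ij}=\tan\theta_{ij}$ and

$$
\kappa_1=s_{13}t_{12}t_{23},\quad \kappa_2=\frac{s_{13}}{t_{12}t_{23}},\quad
\kappa_3=\frac{s_{13}t_{23}}{t_{12}},\quad \kappa_4=\frac{s_{13}t_{12}}{t_{23}} .
$$

From Eq. (1),

$$
\begin{aligned}
u_0&=-\arg(1-\kappa_1e^{i\delta}),& u_1&=-\arg(1-\kappa_2e^{i\delta}),\\
w_0&=\arg(1+\kappa_3e^{i\delta}),& w_2&=\arg(1+\kappa_4e^{i\delta}).
\end{aligned}
\tag{16}
$$

Each of these angles is at most the corresponding $\arcsin\kappa_n$ when $\kappa_n<1$.

**Corollary.** *If*

$$
s_{13}\le\frac{\sqrt3}{8}\sin2\theta_{12}\sin2\theta_{23},
\tag{17}
$$

*then for every $\delta\in(0,\pi)$ the ratios of the sines determine $V$ uniquely among all unitary matrices with $J>0$.*

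*Proof.* We have $\sum\kappa_n=4s_{13}/(\sin2\theta_{12}\sin2\theta_{23})\le\sqrt3/2$. Since $\arcsin$ is superadditive on $[0,1]$, the four angles (16) sum to at most $\pi/3$. Hence $u_2+w_1\ge2\pi/3$, which excludes (a).

For a cyclic matrix, the triangle inequality gives $1/s_{13}<1/|V_{11}|+1/|V_{12}|$. This implies $t_{13}>\sin2\theta_{12}/(2\sqrt2)$. Condition (17) gives $t_{13}<0.23\sin2\theta_{12}$, which excludes (b). ∎

### E. Exact solutions of the Ke–Li relations

Taken as exact, the five relations of Ref. [5] are equivalent to

$$
K_{12}=K_{13}=K_{23},\qquad K_{21}=K_{31}=K_{32},\qquad K_{11}=K_{33}.
\tag{18}
$$

In this form they also make sense for $J=0$.

**Result 4.** *A unitary matrix with nonzero entries satisfies Eq. (18) if and only if it belongs to one of the following two families:*

$$
p=\begin{pmatrix}m&r&1-m-r\\t&q&r\\1-m-t&t&m\end{pmatrix},\qquad
q=1-r-t,\quad m=\frac{rt}{q},\quad J^2=m^2\Big(q-\frac14\Big),
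\tag{19}
$$

$$
p_{ii}=1-2y,\qquad p_{ij}=y\ \ (i\ne j),\qquad J^2=\frac{y^3(4-9y)}4 .
\tag{20}
$$

*Every $r,t>0$ with $r+t<3/4$, and every $0<y<4/9$, gives a CP-violating solution. All solutions have $\theta_{12}=\theta_{23}$.*

*Proof.* By Eq. (3), the equation $K_{13}=K_{23}$ reads

$$
\frac{|V_{11}V_{12}|}{p_{11}+p_{12}}=\frac{|V_{21}V_{22}|}{p_{21}+p_{22}} .
$$

It holds exactly when $p_{11}p_{22}=p_{12}p_{21}$ or $p_{11}p_{21}=p_{12}p_{22}$. Similarly, $K_{31}=K_{32}$ holds exactly when $p_{11}p_{22}=p_{12}p_{21}$ or $p_{11}p_{12}=p_{21}p_{22}$.

Together they say that the upper left block of $p$ is either *singular* or *balanced*, where balanced means $p_{11}=p_{22}$ and $p_{12}=p_{21}$. The equations $K_{12}=K_{13}$ and $K_{21}=K_{31}$ say the same of the lower right block.

*Both blocks singular.* Put $r=p_{12}$, $t=p_{21}$ and $q=p_{22}$. Then $p_{11}=rt/q$, and the row and column sums give

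$$
p_{22}p_{33}-p_{23}p_{32}=r+t+q-1 .
$$

This vanishes exactly for the family (19).

*Both blocks balanced.* The row and column sums give the family (20).

In both families $p_{ij}=p_{4-j,4-i}$, so the remaining equation $K_{11}=K_{33}$ holds.

*Upper block singular, lower block balanced.* The row and column sums give the form (13), with $AC=B^2$ and $D=A+B-C$. The equation $K_{11}=K_{33}$ becomes $B(B+D)=2CD$. With $z=B/C$, this is $(z-1)^2(z+2)=0$. Hence all $p_{ij}=1/3$, a point of both families. The opposite mixed case follows by the reflection $(i,j)\to(4-j,4-i)$.

It remains to impose unitarity. By the triangle criterion [15], it holds exactly when the right side of Heron's formula,

$$
4J^2=4p_{11}p_{12}p_{21}p_{22}-(p_{13}p_{23}-p_{11}p_{21}-p_{12}p_{22})^2,
$$

is nonnegative. Substitution gives the stated values of $J^2$.

For $q>1/4$ in Eq. (19), we have $m\le(1-q)^2/(4q)<9/16$. The entries $p_{13},p_{31}$ then have sum $1+q-2m>0$ and product $(m-\frac12)^2+q-\frac14>0$, so both are positive.

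Finally, $p_{12}=p_{23}$ in both families, which means $\theta_{12}=\theta_{23}$. ∎

Reference [8] lists the pattern (20) and the two curves $t=q$ and $r=q$ of the family (19). The full two-parameter family and the completeness of the list are new here. Fixing $J$ generically leaves a curve of solutions in (19). The exact equalities therefore do not determine the matrix up to $J$.

### F. The approximate relations for CKM and PMNS

By Eq. (7), all five Ke–Li relations are controlled by two angles:

$$
\begin{aligned}
\delta_{13}+\delta_{23}-\pi=\delta_{31}+\delta_{32}-\pi&=w_0-u_0\equiv\eta_1,\\
\delta_{33}-\delta_{11}=\delta_{12}-\delta_{23}=\delta_{21}-\delta_{32}&=w_2-w_0\equiv\eta_2 .
\end{aligned}
\tag{21}
$$

For quarks, the leading orders of $u_0,w_0,w_2$ are given in Ref. [10]. The following bounds do not require $\theta_{12}$ or $\theta_{23}$ to be small.

**Result 5.** *If $\kappa_1,\kappa_3,\kappa_4<1$, then for every $\delta$*

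$$
|\eta_1|\le\arcsin\max(\kappa_1,\kappa_3),\qquad
|\eta_2|\le\arcsin\frac{|\kappa_4-\kappa_3|}{1-\kappa_3\kappa_4}.
\tag{22}
$$

*The second bound is attained.*

*Proof.* The first bound follows from Eq. (16), because $u_0$ and $w_0$ are both positive.

For the second, $\eta_2$ is the argument of $(1+\kappa_4e^{i\delta})/(1+\kappa_3e^{i\delta})$. This number moves on a circle symmetric about the real axis, which it crosses at $z_\pm=(1\pm\kappa_4)/(1\pm\kappa_3)>0$. The largest argument on that circle has sine $|z_+-z_-|/(z_++z_-)$, which is the stated value. ∎

## III. NUMERICAL CHECK

The numbers below come from direct substitution into the formulae above.

**An exact example.** Taking $r=1/6$ and $t=1/3$ in Eq. (19) gives

$$
p=\frac1{18}\begin{pmatrix}2&3&13\\6&9&3\\10&6&2\end{pmatrix},\qquad J=\frac1{18}.
$$

This solution lies in none of the families of Ref. [8]. Its angles have $\cot u_a=(1,2,5)$ and $\cot w_b=(1,8,1)$, which reproduce Eq. (4). Equation (5) is the classical identity $\operatorname{arccot}2+\operatorname{arccot}5+\operatorname{arccot}8=\pi/4$. Equation (6) reduces to $2\cdot5\cdot26=2\cdot65\cdot2$.

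**Quarks.** The phases tabulated in Refs. [4,5] are

$$
(\delta_{ij})=\begin{pmatrix}89.29^\circ&111.95^\circ&69.10^\circ\\158.32^\circ&1.08^\circ&110.94^\circ\\22.72^\circ&157.31^\circ&90.31^\circ\end{pmatrix},
$$

where the listed $89.69^\circ$ has been replaced by its supplement to match Eq. (2). Both sides of Eq. (15) equal $1.0219$.

Using only the upper left block in Eqs. (9), (10) and (4) gives $|V_{us}|\simeq0.225$, $|V_{cb}|\simeq0.04$ and $J\simeq3\times10^{-5}$. The accuracy is limited by the rounding of the input, since $\Phi\simeq0.03^\circ$.

The angles used in Ref. [5] are $(\theta_{12},\theta_{23},\theta_{13})=(13.023^\circ,2.360^\circ,0.201^\circ)$. Condition (17) then reads $0.0035\le0.0078$, so the Corollary applies. Equation (22) gives $|\eta_1|\le0.036^\circ$ and $|\eta_2|\le1.1^\circ$ for every CP phase.

Reference [5] left open why its fifth relation deviates by $4.5\%$ while its third deviates by only $0.6\%$. By Eq. (21), both come from the same shift $\eta_2=1.01^\circ$:

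$$
\frac{\sin\delta_{32}}{\sin\delta_{21}}=\cos\eta_2-\sin\eta_2\cot\delta_{21}\simeq1.044,\qquad
\frac{\sin\delta_{23}}{\sin\delta_{12}}=\cos\eta_2-\sin\eta_2\cot\delta_{12}\simeq1.007 .
$$

The difference is due to the size of the cotangent.

**Leptons.** The ranges $0.27\le s_{12}^2\le0.35$, $0.40\le s_{23}^2\le0.62$ and $s_{13}^2\le0.025$ contain the $3\sigma$ intervals of Ref. [16]. Throughout them $s_{13}<0.159$, while the right side of Eq. (17) exceeds $0.186$. The Corollary therefore applies. Since $\theta_{12}\ne\theta_{23}$, Result 4 shows that Eq. (18) fails for every $\delta$.

For the angles $(33.65^\circ,38.41^\circ,8.93^\circ)$ used in Ref. [5], Eq. (22) gives $|\eta_1|\le10.7^\circ$ and $|\eta_2|\le3.3^\circ$, again for every $\delta$.

## IV. SUMMARY AND DISCUSSIONS

The sines of the nine CP phases contain more information than Ref. [5] proposed. Their ratios fix all moduli and $|J|$, with no universal constant left over, outside the two exceptional cases of Result 3. Neither exception occurs for the CKM matrix or for a CP-violating PMNS matrix. Generically the reconstruction is explicit, through Eqs. (11), (12), (8) and (4).

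The phases themselves obey four linear relations and one Ceva relation. Together with positivity of the six angles, these are sufficient. Each $2\times2$ block of phases is a global coordinate system for matrices with $J>0$, and no other set of four phases is.

The five Ke–Li equalities cannot all be exact for quarks or leptons, because they require $\theta_{12}=\theta_{23}$. Their approximate validity, at the level of Eq. (22), follows from the smallness of $\theta_{13}$ relative to the other angles and holds for every CP phase. This also covers the lepton case raised in Ref. [8]. Agreement at that level is therefore not evidence for a hidden symmetry and does not constrain the leptonic phase.
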